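\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\bb{{\bf b}}
\def\eb{{\bf e}}
\def\pb{{\bf p}}
\def\qb{{\bf q}}
\def\tb{{\bf t}}
\def\vb{{\bf v}}
\def\xb{{\bf x}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\begin{document}
\title[Centrally symmetric configurations: a short proof]
{A short proof of the Ohsugi--Hibi theorem on centrally symmetric configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{
{\bf 2020 Mathematics Subject Classification:}
Primary 13P10; Secondary 13H10, 52B20. \\
\hspace{5.5mm}{\bf Keywords:}
centrally symmetric configuration, unimodular matrix,
standard monomial, normal ring, Gorenstein ring.
}
\begin{abstract}
Ohsugi and Hibi proved that the centrally symmetric configuration of a
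unimodular matrix has a squarefree reverse lexicographic initial ideal and a
normal Gorenstein toric ring. We deduce each of these three properties in a
few lines from one observation: a lexicographically smallest nonnegative real
solution of a unimodular linear system is integral and scales with the
right-hand side. No triangulation, explicit Gr\"obner basis, dual polytope
or Ehrhart ring is needed.
\end{abstract}
\maketitle

\section*{Introduction}
A matrix $A \in \ZZ^{d \times n}$ of rank $d$ is {\em unimodular} if its
nonzero $d \times d$ minors agree up to sign. Put $m = 2n$ and let
$B = [\bb_1 \ \cdots \ \bb_m]$ consist of the columns of $A$ and of $-A$,
listed in any order. The {\em centrally symmetric configuration} of $A$ is
\[
A^\pm =
\begin{bmatrix}
{\bf 0} & \bb_1 & \cdots & \bb_m \\
1 & 1 & \cdots & 1
\end{bmatrix}.
\]
Fix any field $K$. Define a homomorphism $\pi$ from
$S = K[z, x_1, \ldots, x_m]$ to $K[t_1^{\pm 1}, \ldots, t_d^{\pm 1}, s]$ by
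$\pi(z) = s$ and $\pi(x_i) = \tb^{\bb_i} s$. Its image is the {\em toric ring}
$K[A^\pm]$ and its kernel is the {\em toric ideal} $I_{A^\pm}$. The group,
the semigroup and the cone generated by the columns of a matrix $M$ are
written $\ZZ M$, $\ZZ_{\geq 0} M$ and $\RR_{\geq 0} M$.

The main result of Ohsugi and Hibi
\cite[Theorem 2.7, Corollary 2.8 and Theorem 2.15]{OH} is that, for
unimodular $A$, the ideal $I_{A^\pm}$ has a radical reverse lexicographic
initial ideal and the ring $K[A^\pm]$ is normal and Gorenstein. Their proof
computes lattice indices by the Hermite normal form, shows that a pulling
triangulation is unimodular, and returns to algebra through
\cite[Proposition 8.6, Corollary 8.9 and Proposition 13.15]{Stu}. It then
changes the lattice, shows that a dual polytope is integral, identifies
$K[A^\pm]$ with an Ehrhart ring, and applies the criterion of \cite{DH}.
A second route to the initial ideal is to list a Gr\"obner basis and verify
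it. This is done with cycles of graphs in \cite{HJM} and with signed circuits
of regular matroids in \cite{DJK}; see also \cite{OT, DHJ}. That route has
the merit of giving explicit generators, which we do not seek here.

The purpose of the present paper is to replace these steps by one lemma of
linear algebra. In Section $1$ we minimize the reverse lexicographic order
over {\em real} exponent vectors. The minimizer clearly commutes with
scaling, and Lemma \ref{key} shows by Cramer's rule that it is integral.
In Section $2$ we read off the result of Ohsugi and Hibi
(Theorem \ref{main}). For the Gorenstein property we quote the textbook
description of the canonical module of a normal semigroup ring, which also
underlies \cite{DH}. These two sections form the whole proof, and the other
two are supplements. Section $3$ shows that even the quoted description can be
avoided. Section $4$ recovers the application to finite graphs given in
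\cite{OH}.

The ingredients are classical. The integrality argument is that of Hoffman
and Kruskal \cite{HK}, in the form given by Veinott and Dantzig \cite{VD}.
Viewing standard monomials as optima of integer programs goes back to Conti
and Traverso \cite{CT}. The closest idea to ours is the link between
squarefree initial ideals and integral optima of linear programs, found in
Ho\c{s}ten--Thomas \cite{HT} and O'Shea--Seb\H{o} \cite{OS}; in \cite{HT} it
passes through regular triangulations. What we add is the direct use of one
minimizer to obtain all three properties of $A^\pm$.

\section{The smallest solution $\mu(\alpha)$}

Let $<$ be the reverse lexicographic order on $S$ with
$z < x_1 < \cdots < x_m$. For $\pb \in \RR^m$ put $|\pb| = p_1 + \cdots + p_m$.
Write $\pb \prec \qb$ if $(|\pb|, -p_1, \ldots, -p_m)$ is lexicographically
smaller than $(|\qb|, -q_1, \ldots, -q_m)$. This total order on $\RR^m$ is
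preserved by translations and by positive scalings. It is chosen so that, for
monomials of degree $k$,
\begin{equation}
\label{order}
z^{k - |\pb|} \xb^{\pb} < z^{k - |\qb|} \xb^{\qb}
\quad \Longleftrightarrow \quad \pb \prec \qb.
\end{equation}

For $\alpha \in \RR^d$, consider the closed set
\[
P(\alpha) = \{ \pb \in \RR_{\geq 0}^m \mid B \pb = \alpha \}.
\]
It is nonempty, since $A$ has rank $d$ and each column occurs in $B$ with both
signs. The points of $P(\alpha)$ that minimize $|\pb|$ form a nonempty compact
set. Maximizing $p_1, \ldots, p_m$ in turn on this set, we see that
$P(\alpha)$ has a smallest element $\mu(\alpha)$ with respect to $\prec$. Put
\[
\| \alpha \| = |\mu(\alpha)| = \min \{ |\pb| \mid \pb \in P(\alpha) \}.
\]
This is a norm on $\RR^d$, namely the quotient of the $\ell^1$-norm under
$A : \RR^n \to \RR^d$. Since $P(N \alpha) = N P(\alpha)$, one has
\begin{equation}
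\label{scale}
\mu(N \alpha) = N \mu(\alpha) \qquad \mbox{for all } N > 0.
\end{equation}

\begin{Lemma}
\label{key}
If $A$ is unimodular and $\alpha \in \ZZ A$, then $\mu(\alpha) \in \ZZ^m$.
In particular $\| \alpha \| \in \ZZ$.
\end{Lemma}

\begin{proof}
Let $\pb = \mu(\alpha)$. The columns $\bb_i$ with $p_i > 0$ are linearly
independent. Indeed, a small nonzero linear relation $\vb$ among them would
give two points $\pb \pm \vb$ of $P(\alpha)$, one of which precedes $\pb$.
Extend these columns to a basis of $\RR^d$ consisting of columns of $B$.
By Cramer's rule and unimodularity, the coordinates of each column of $A$ in
this basis lie in $\{0, 1, -1\}$. Hence the coordinates of $\alpha$ are
integers, and the nonzero entries of $\pb$ are among them.
\end{proof}

\begin{Corollary}
\label{fiber}
Let $A$ be unimodular, $\alpha \in \ZZ A$ and $k \in \ZZ$. Then
$\tb^\alpha s^k \in K[A^\pm]$ if and only if $\| \alpha \| \leq k$. In that
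case the smallest monomial of $S$ with image $\tb^\alpha s^k$ is
$z^{k - \| \alpha \|} \xb^{\mu(\alpha)}$.
\end{Corollary}

\begin{proof}
The monomials with image $\tb^\alpha s^k$ are the $z^{k - |\pb|} \xb^{\pb}$
with $\pb \in P(\alpha) \cap \ZZ^m$ and $|\pb| \leq k$. Now apply
Lemma \ref{key} and (\ref{order}).
\end{proof}

\section{Toric rings arising from unimodular matrices}

We recall two general facts on the semigroup ring $K[M]$ of
$\ZZ_{\geq 0} M$, where $M$ is an integer matrix with last row
$[1 \ \cdots \ 1]$. First, $K[M]$ is normal if and only if
$\ZZ_{\geq 0} M = \ZZ M \cap \RR_{\geq 0} M$ (\cite[Proposition 13.5]{Stu}).
Second, by theorems of Hochster, Danilov and Stanley
(\cite[Theorem 6.3.5]{BH}), if $K[M]$ is normal, then it is Cohen--Macaulay,
and its canonical module is the ideal spanned by the monomials whose exponents
lie in $\ZZ M$ and in the relative interior of $\RR_{\geq 0} M$. Thus a normal
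$K[M]$ is Gorenstein if this ideal is principal.

\begin{Theorem}[Ohsugi--Hibi]
\label{main}
For every unimodular matrix $A \in \ZZ^{d \times n}$ the following hold.
\begin{itemize}
\item[(a)]
The ideal ${\rm in}_<(I_{A^\pm})$ is radical for every reverse lexicographic
order $<$ whose smallest variable is $z$.
\item[(b)]
The ring $K[A^\pm]$ is normal.
\item[(c)]
The ring $K[A^\pm]$ is Gorenstein, with canonical module $s K[A^\pm]$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) The columns of $B$ were listed in any order, so we may take $<$ as in
Section $1$. A monomial $u$ is {\em standard}, i.e., lies outside
${\rm in}_<(I_{A^\pm})$, if and only if it is the smallest monomial with image
$\pi(u)$. Indeed, a smaller $v$ with the same image gives
$u = {\rm in}_<(u - v)$; conversely, if $u = {\rm in}_<(f)$ and $\pi(f) = 0$,
then some other monomial of $f$ has image $\pi(u)$. By Corollary \ref{fiber},
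the standard monomials are therefore the
$z^{k - \| \alpha \|} \xb^{\mu(\alpha)}$ with $\alpha \in \ZZ A$ and
$k \geq \| \alpha \|$. By (\ref{scale}),
\[
\left( z^{k - \| \alpha \|} \xb^{\mu(\alpha)} \right)^N
= z^{Nk - \| N \alpha \|} \xb^{\mu(N \alpha)}.
\]
So all powers of a standard monomial are standard, which says that the
monomial ideal ${\rm in}_<(I_{A^\pm})$ is radical.

(b) Since $({\bf 0}, 1)$ is a column of $A^\pm$, one has
\[
\ZZ A^\pm = \ZZ A \times \ZZ, \qquad
\RR_{\geq 0} A^\pm
= \{ (\alpha, k) \in \RR^d \times \RR \mid \| \alpha \| \leq k \}.
\]
By Corollary \ref{fiber}, the intersection of these two sets is
$\ZZ_{\geq 0} A^\pm$.

(c) The interior of this cone is given by $\| \alpha \| < k$. For
$(\alpha, k) \in \ZZ A^\pm$ both sides are integers by Lemma \ref{key}, so the
condition is $\| \alpha \| \leq k - 1$. By Corollary \ref{fiber}, this means
$\tb^\alpha s^k \in s K[A^\pm]$. Hence the canonical module is the principal
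ideal $s K[A^\pm]$.
\end{proof}

\begin{Example}
{\em
Let $B = [A \mid -A]$, where
\[
A = \begin{bmatrix} 1 & 1 & 0 \\ 0 & 1 & 1 \end{bmatrix}.
\]
For $\alpha = [2, 1]^\top$ the smallest solution is $\alpha = \bb_1 + \bb_2$.
So the standard monomial with image $t_1^2 t_2 s^3$ is $z x_1 x_2$, and
$x_1^2 x_3$ is not standard. On the other hand, Lemma \ref{key} fails for the
nonunimodular matrix
\[
A = \begin{bmatrix} 2 & 1 & 0 \\ 0 & 1 & 2 \end{bmatrix}
\]
of \cite[Example 2.6]{OH}. Here $\alpha = [1, -1]^\top = \bb_1 - \bb_2$ lies
in $\ZZ A$, but its smallest solution is
$\alpha = \frac{1}{2} \bb_1 + \frac{1}{2} \bb_6$.
}
\end{Example}

\section{The Gorenstein property via power maps}

For completeness, we give a second proof of Theorem \ref{main} (c), which does
not use the theorems of Hochster, Danilov and Stanley. It imitates the
Frobenius splitting argument of Hochster and Huneke \cite{HH}. As in Fujino
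\cite{Fu}, the $N$th power map on monomials takes the place of the Frobenius
map.

Let $A$ be unimodular and $R = K[A^\pm]$. Then $L = R[s^{-1}]$ is the group
algebra of $\ZZ A^\pm$, a Laurent polynomial ring in $d + 1$ variables. We
grade by the group of monomials $w$ of $L$, and write $M_w$ for the component
of degree $w$ of a module $M$. Let $C$ be the \v{C}ech complex of $R$ on the
generators $\pi(z), \pi(x_1), \ldots, \pi(x_m)$. Its cohomology $H^i$ is the
local cohomology of $R$ at the graded maximal ideal.

We use the following standard facts \cite[Sections 3.3, 3.5 and 3.6]{BH}.
By local duality, the graded $K$-dual $E^i$ of $H^i$ is isomorphic, up to a
shift, to the finitely generated module ${\rm Ext}_S^{m + 1 - i}(R, S)$.
The domain $R$ is Cohen--Macaulay if $H^i = 0$ for all $i \neq d + 1$. In that
case $E^{d+1}$ is its canonical module, which is torsion-free of rank one,
and $R$ is Gorenstein if this module is free.

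\begin{proof}[Second proof of Theorem \ref{main} {\rm (c)}]
Let $w = \tb^\alpha s^k$ be a monomial of $L$, and let $0 \leq j < N$ be
integers. Since $\| \alpha \| \in \ZZ$, the inequalities $\| \alpha \| \leq k$
and $\| N \alpha \| \leq Nk + j$ are equivalent. By Corollary \ref{fiber},
\begin{equation}
\label{power}
w \in R \quad \Longleftrightarrow \quad s^j w^N \in R.
\end{equation}
Let $u \in R$ be a monomial. Applying (\ref{power}) to $u^\ell w$ for large
$\ell$, we get the same equivalence for $R[u^{-1}]$. The complex $C$ is built
from such subrings of $L$ and signed inclusions between them. So $C_w$,
$C_{w^N}$ and $C_{s^j w^N}$ are copies of one complex of vector spaces, and
\begin{equation}
\label{coh}
H^i_w \ \cong \ H^i_{w^N} \ \cong \ H^i_{s^j w^N},
\end{equation}
where the second isomorphism is multiplication by $s^j$.

The regular ring $L$ is locally a quotient of $S[z^{-1}]$ by a regular
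sequence of length $m - d$. Thus, for $i \neq d + 1$, one has
$E^i[s^{-1}] = 0$, and some power $s^j$ annihilates $E^i$ and $H^i$. Taking
$N = j + 1$ in (\ref{coh}) gives $H^i = 0$. Hence $R$ is Cohen--Macaulay.

Let $\omega = E^{d+1}$. It embeds in $\omega[s^{-1}]$, a graded $L$-module of
rank one. Since $L$ has a unit in each degree, we may identify
$\omega[s^{-1}]$ with $L$, preserving degrees. Then $\omega$ is spanned by
the monomials $w$ with $H^{d+1}_{1/w} \neq 0$, and (\ref{coh}) gives
\begin{equation}
\label{omega}
w \in \omega \quad \Longleftrightarrow \quad s^{-j} w^N \in \omega
\qquad (0 \leq j < N).
\end{equation}
As $\omega$ is finitely generated and $\omega[s^{-1}] = R[s^{-1}]$, there is
an integer $c \geq 0$ with $s^c R \subset \omega \subset s^{-c} R$. Put
$N = c + 2$. Then $s^N \in \omega$, so $s \in \omega$ by (\ref{omega}) with
$j = 0$. Conversely, let $w \in \omega$ be a monomial. By (\ref{omega}) with
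$j = N - 1$, one has $s (w/s)^N \in \omega$. Thus $s^{c+1} (w/s)^N \in R$, and
$w/s \in R$ by (\ref{power}). Hence $\omega = sR$.
\end{proof}

\section{Toric rings arising from finite graphs}

Let $G$ be a connected simple graph with vertices $1, \ldots, d$, where
$d \geq 2$. Its incidence matrix $A_G$ has a column $\eb_i + \eb_j$ for each
edge $\{i, j\}$, where $\eb_1, \ldots, \eb_d$ is the standard basis of
$\RR^d$. The next result is \cite[Theorems 3.3 and 3.4]{OH}. The vector
$\alpha$ in the proof is the one used there, but we do not need combinatorial
pure subrings or the normality criterion for $K[A_G]$. The computation of the
minors is well known.

\begin{Theorem}[Ohsugi--Hibi]
\label{graph}
The following are equivalent, and they imply that $K[A_G^\pm]$ is Gorenstein:
\begin{itemize}
\item[(i)] the ring $K[A_G^\pm]$ is normal;
\item[(ii)] some initial ideal of $I_{A_G^\pm}$ is squarefree;
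\item[(iii)] the matrix $A_G$, with one row removed if $G$ is bipartite, is
unimodular;
\item[(iv)] $G$ has no two vertex-disjoint odd cycles.
\end{itemize}
\end{Theorem}

\begin{proof}
The coefficients of a linear relation among the rows of $A_G$ are opposite at
the two ends of each edge. So the rows are independent if $G$ is not
bipartite. If $G$ is bipartite, there is one relation up to scaling and it
involves every row, so removing a row does not change $I_{A_G^\pm}$. Thus, by
Theorem \ref{main}, (iii) implies (i), (ii) and the Gorenstein property.
Moreover, (ii) implies (i), since a homogeneous toric ideal with a squarefree
initial ideal always defines a normal ring (\cite[Proposition 13.15]{Stu}).

(iv) $\Longrightarrow$ (iii). If $G$ is bipartite, a nonzero maximal minor
comes from a spanning tree, and repeated expansion along leaves gives $\pm 1$.
Otherwise it comes from a spanning subgraph in which each component has as
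many edges as vertices, hence exactly one cycle. Expansion along leaves
reduces the minor, up to sign, to the product of the determinants of these
cycles. An even cycle contributes $0$ and an odd cycle $\pm 2$. By (iv) there
is only one cycle, so the minor is $\pm 2$.

(i) $\Longrightarrow$ (iv). Suppose that $C_1$ and $C_2$ are disjoint odd
cycles with $2k$ vertices in total, and put
$\alpha = \sum_{i \in C_1} \eb_i - \sum_{j \in C_2} \eb_j$. Any two vertices
$i, j$, possibly equal, are joined by a walk of odd length, and the
alternating sum of its edges is $\eb_i + \eb_j$. So $\ZZ A_G$ contains every
integer vector with even coordinate sum, and in particular $\alpha$. Taking
the edges of $C_1$ positively and those of $C_2$ negatively shows that
$2(\alpha, k) \in \ZZ_{\geq 0} A_G^\pm$. By normality, $\alpha$ is a sum of at
most $k$ vectors $\pm(\eb_i + \eb_j)$. As $\alpha$ has $2k$ nonzero entries,
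their supports are pairwise disjoint. Those with a plus sign then split the
vertices of $C_1$ into pairs, although $C_1$ is odd.
\end{proof}

\end{document}
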